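\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,euscript,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rB}{\mathrm{B}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eS}{\EuScript{S}}
\newcommand{\eBS}{\EuScript{BS}}
\newcommand{\eC}{\EuScript{C}}
\newcommand{\Sext}{\widehat{\eS}^{\mathrm{ext}}}
\newcommand{\BSext}{\widehat{\eBS}^{\mathrm{ext}}}
\newcommand{\kb}{\EuScript{K}^b}
\newcommand{\Ev}{\mathcal{E}v}
\newcommand{\hI}{\widehat{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
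\DeclareMathOperator{\id}{id}

\title[Evaluation functors via cohomology]{Evaluation functors for affine type $A$ Soergel bimodules via cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Mackaay, Miemietz and Vaz: the evaluation maps of the extended affine type $A$ Hecke algebra lift to monoidal functors from extended affine Soergel bimodules to the bounded homotopy category of finite type $A$ Soergel bimodules. We obtain these functors by lifting an elementary bimodule-valued functor through cohomology. This is possible because every generator and every relation of the affine Soergel calculus misses a color. We also show that the functors are unique up to monoidal isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The extended affine Hecke algebra of type $A$ maps onto the finite one by the so-called {\em evaluation maps}, which send the rotation $\rho$ to a multiple of a Coxeter braid. Mackaay and Thiel~\cite{MT} and Elias~\cite[Section 1.6]{El} predicted that these maps come from monoidal functors
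\[
\Sext_d\longrightarrow \kb(\eS_d),
\]
where $\Sext_d$ and $\eS_d$ are the Soergel categories of extended affine and of finite type $A$. The construction of these {\em evaluation functors} is the main theorem of Mackaay, Miemietz and Vaz~\cite[Section 5]{MMV}. They develop a diagrammatic calculus mixing Bott--Samelson bimodules with the Rouquier complex of the Coxeter braid, use it to assign a chain map to each generating diagram, and verify that the relations hold up to homotopy.

Elias and Hogancamp~\cite[Section 1.2]{EH} have since remarked that their study of conjugation by Rouquier complexes can be adapted to give an easier proof, although the remark does not spell one out. Their method first realizes conjugation as an abstract monoidal autoequivalence, and then identifies it by means of a classification of autoequivalences of Hecke categories, for which see~\cite[Section 3]{AE}.

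The proof in this paper needs neither the mixed calculus nor such a classification. The idea is as follows. The cohomology of a Rouquier complex is a polynomial ring with a twisted bimodule structure, so it is clear what the {\em cohomology} of an evaluation functor should be. Call this bimodule-valued functor $M$. Every generator and every relation of $\Sext_d$ misses a color, which can be rotated to be the affine one. Hence the complexes attached to its source and target become Bott--Samelson bimodules after both are multiplied by the same invertible complexes. Between such complexes, taking cohomology is a bijection on morphisms. Surjectivity lifts $M$ on the generators, and injectivity proves all the relations at once. The outcome is Theorem~\ref{thm:main}, which covers both families of evaluation functors and all shifts. The proof uses no result of~\cite{MMV}. Its two substantial inputs are the diagrammatic description of finite type Soergel bimodules and the braid relations for Rouquier complexes.

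Several of the ideas have precedents. Rouquier~\cite{Ro} singled out canonical isomorphisms between his complexes by passing to the derived category of bimodules, and a comparison with the derived category also underlies the braiding in~\cite{LMRSW}. Invertibility of Rouquier complexes is used to control morphism spaces in~\cite{EH}. The principle that an affine Hecke category is governed by its finite parabolic subcategories appears, in a much deeper form, in the work of Tao and Travkin~\cite{TT}. What we add is a single lifting argument that combines these ideas and treats all generators and relations alike.

We should also say what is not done here. Our morphisms are specified as homotopy classes, and we do not write down the representing chain maps that one finds in~\cite{MMV}. Nor do we address the conjecture in~\cite{El} that evaluation extends to $\kb(\Sext_d)$.

\subsubsection*{Plan of the paper}
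In Section~\ref{sec:decat}, we recall the evaluation maps and the braid identities behind them. In Section~\ref{sec:soergel}, we recall Soergel calculus and construct $M$. In Section~\ref{sec:rouquier}, we prove two lemmas on Rouquier complexes. In Section~\ref{sec:eval}, we define the evaluation functors and prove that they are well-defined and unique.

\section{The decategorified picture}\label{sec:decat}

Throughout, $d\geq 3$ is an integer. The elements of $\hI:=\bZ/d\bZ$ are called {\em colors}, and $I:=\hI\setminus\{0\}=\{1,\dots,d-1\}$. Two different colors are {\em adjacent} if they differ by $\pm1$, and {\em distant} otherwise.

The extended affine Hecke algebra $\widehat H^{\mathrm{ext}}_d$ has generators $\rho^{\pm1}$ and $T_i$, for $i\in\hI$, over $\bC(q)$. The $T_i$ satisfy the braid relations and $(T_i+q)(T_i-q^{-1})=0$, and $\rho T_i\rho^{-1}=T_{i+1}$. We put $b_i:=T_i+q$. The $T_i$ with $i\in I$ generate the finite Hecke algebra $H_d$. For $a\in\bC(q)^\times$, the evaluation maps $\ev_a,\ev'_a\colon \widehat H^{\mathrm{ext}}_d\to H_d$ are the algebra homomorphisms which fix $H_d$ and satisfy
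\[
\ev_a(\rho)=aT_1^{-1}\cdots T_{d-1}^{-1},\qquad \ev'_a(\rho)=aT_1\cdots T_{d-1}.
\]
They exist because of the following classical identities.

\begin{lem}\label{lem:braid}
In the braid group with Artin generators $\sigma_1,\dots,\sigma_{d-1}$, let $\gamma$ be either $\sigma_1\cdots\sigma_{d-1}$ or $\sigma_1^{-1}\cdots\sigma_{d-1}^{-1}$. Then
\[
\gamma\sigma_i\gamma^{-1}=\sigma_{i+1}\quad(1\leq i\leq d-2),\qquad \gamma^2\sigma_{d-1}\gamma^{-2}=\sigma_1 .
\]
\end{lem}

\begin{proof}
Inverting all generators is an automorphism, so we may take $\gamma=\sigma_1\cdots\sigma_{d-1}$. The first identity follows from $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and distant commutativity. It implies
$\sigma_1\gamma^2=\sigma_1\gamma(\sigma_1\cdots\sigma_{d-2})\sigma_{d-1}=\sigma_1(\sigma_2\cdots\sigma_{d-1})\gamma\sigma_{d-1}=\gamma^2\sigma_{d-1}$.
\end{proof}

\section{Reminders on Soergel calculus}\label{sec:soergel}

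All categories and functors are $\bC$-linear, monoidal functors are strong, and associators are suppressed. The grading shift is $X\langle1\rangle_k=X_{k+1}$ and the homological shift is $[1]$. We write $\Hom(X,Y)$ for the graded space whose degree $k$ part consists of the morphisms $X\to Y\langle k\rangle$. Isomorphisms have degree zero.

\subsection{The diagrammatic categories}

We use the presentation of $\BSext_d$ in~\cite[Sections 3.2 and 3.3]{MMV}, where the pictures can be found. It goes back to~\cite{EK,MT,El}. The objects are formal direct sums of symbols $\rB_w$, where $w$ is a word in the alphabet $\hI\cup\{\rho,\rho^{-1}\}$. The monoidal product is concatenation, with unit $\one$. The {\em colored generators} are
\begin{itemize}
\item the dots $\epsilon_i\colon\rB_i\to\one$ and $\one\to\rB_i$, of degree $1$;
\item the trivalent vertices $\rB_i\rB_i\to\rB_i$ and $\rB_i\to\rB_i\rB_i$, of degree $-1$;
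\item the $4$-valent vertices $\rB_i\rB_j\to\rB_j\rB_i$, for $i,j$ distant, and the $6$-valent vertices $\rB_i\rB_j\rB_i\to\rB_j\rB_i\rB_j$, for $i,j$ adjacent, of degree $0$.
\end{itemize}
The {\em oriented generators}, all of degree $0$, are the cups, caps and mixed crossings
\[
\one\rightleftarrows\rB_{\rho^{\pm1}}\rB_{\rho^{\mp1}},\qquad
\rB_{\rho^{\pm1}}\rB_i\rightleftarrows\rB_{i\pm1}\rB_{\rho^{\pm1}}.
\]
We write $\chi_i$ for the crossing $\rB_\rho\rB_i\to\rB_{i+1}\rB_\rho$. Composing these gives $\chi_u\colon \rB_\rho\rB_u\to\rB_{u+1}\rB_\rho$ for any word $u$ in $\hI$, where $u+m$ means that $m$ is added to every color.

A {\em diagram} is a morphism in the free strict monoidal category on all these generators. It is {\em colored} if it has no oriented strands, in which case $D+m$ is defined in the same way as $u+m$. With isotopy invariance spelled out, the defining relations are the following.
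\begin{enumerate}
\item[(R1)] The relations of Elias and Khovanov between colored diagrams, including their isotopy relations. We only need two facts about them. They are permuted by $D\mapsto D+1$, and the colors in any one of them span a Coxeter diagram of type $A_1$, $A_1^2$, $A_2$, $A_1^3$, $A_1\times A_2$ or $A_3$.
\item[(R2)] Each oriented generator is inverse to the one with source and target interchanged.
\item[(R3)] Oriented strands slide across every colored generator $g\colon\rB_u\to\rB_{u'}$, that is, $\chi_{u'}\circ(\id\otimes g)=((g+1)\otimes\id)\circ\chi_u$.
\item[(R4)] The oriented cups and caps satisfy the zigzag identities, and bending the legs of a mixed crossing yields the rotated mixed crossing.
\end{enumerate}
The category $\eBS_d$ is presented by the colored generators and the relations (R1) with colors in $I$. The Soergel categories $\Sext_d$ and $\eS_d$ arise from $\BSext_d$ and $\eBS_d$ by adjoining shifts, keeping the morphisms of degree zero and splitting idempotents. Their split Grothendieck rings are the $\bZ[q^{\pm1}]$-forms of $\widehat H^{\mathrm{ext}}_d$ and $H_d$, with $[\rB_i]=b_i$, $[\rB_\rho]=\rho$ and $\langle1\rangle$ acting as $q$, see~\cite[Theorem 2.5]{MT} and~\cite{EW}.

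\subsection{Shadows}

The rules $\rho^{\pm1}\,i=(i\pm1)\,\rho^{\pm1}$ and $\rho^{\pm1}\rho^{\mp1}=\varnothing$ rewrite any word $w$ as $\overline w\,\rho^{|w|}$. Here $|w|\in\bZ$ is the total exponent of $\rho$ in $w$, and $\overline w$ is the word in $\hI$ obtained by adding to each color the total exponent of $\rho$ on its left and then deleting the letters $\rho^{\pm1}$.

The same recipe applies to a diagram $D\colon\rB_v\to\rB_w$, for which necessarily $|v|=|w|$. Its {\em shadow} is the colored diagram $\overline D\colon\rB_{\overline v}\to\rB_{\overline w}$ obtained by recoloring the strands in this way and erasing the oriented ones. Formally, a colored generator is its own shadow, the shadow of an oriented generator is an identity, and
\begin{equation}\label{eq:shadow}
\overline{D\circ D'}=\overline D\circ\overline{D'},\qquad
\overline{D\otimes D'}=\overline D\otimes\bigl(\overline{D'}+|v|\bigr).
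\end{equation}

\begin{defn}
A pair of words $(v,w)$ is {\em local} if $|v|=|w|$ and some color occurs neither in $\overline v$ nor in $\overline w$.
\end{defn}

\begin{lem}\label{lem:local}
The source and target of any generator or defining relation form a local pair. Moreover, for each defining relation $\sum_k a_kD_k=0$, there is a color $m$ that occurs in no $\overline{D_k}$ and for which $\sum_k a_k(\overline{D_k}-m)=0$ holds in $\eBS_d$.
\end{lem}

\begin{proof}
The shadow of a generator has at most two colors, and $d\geq3$. The colors of a relation (R1) do not span a cycle, so they omit some $m\in\hI$, and subtracting $m$ gives a defining relation of $\eBS_d$. In each of (R2)--(R4), the shadows of the two sides are isotopic and are either empty, a single strand or a single colored generator. Any color $m$ that they omit will do.
\end{proof}

\subsection{Bimodules}\label{sec:bimodules}

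Let $x_i$, for $i\in\hI$, be variables of degree $2$, and let $R$ be the $\bC$-algebra generated by the differences $\alpha_i:=x_i-x_{i+1}$. Thus $R=\bC[\alpha_1,\dots,\alpha_{d-1}]$ and $\alpha_0=-\alpha_1-\dots-\alpha_{d-1}$. For $i\in\hI$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put $\partial_i(f):=(f-s_if)/\alpha_i$. The cycle $c:=s_1\cdots s_{d-1}$ sends $x_i$ to $x_{i+1}$, so
\begin{equation}\label{eq:c}
c(\alpha_i)=\alpha_{i+1},\qquad cs_ic^{-1}=s_{i+1}\qquad(i\in\hI).
\end{equation}
For a word $u=i_1\cdots i_k$ in $\hI$, consider the graded $R$-bimodule
\[
M(u):=R\otimes_{R^{s_{i_1}}}R\otimes\cdots\otimes_{R^{s_{i_k}}}R\,\langle k\rangle .
\]
To the two dots and the two trivalent vertices of color $i$, assign the maps
\begin{align*}
f\otimes g&\mapsto fg, & 1&\mapsto\tfrac12(\alpha_i\otimes1+1\otimes\alpha_i),\\
f\otimes g\otimes f'&\mapsto f\partial_i(g)\otimes f', & f\otimes g&\mapsto f\otimes1\otimes g .
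\end{align*}
To a $4$- or $6$-valent vertex, assign the bimodule map of degree zero that sends $1\otimes\dots\otimes1$ to $1\otimes\dots\otimes1$.

\begin{thm}[{\cite{EK}, \cite[Sections 5 and 6]{EW}}]\label{thm:EK}
For colors in $I$, the maps assigned to the $4$- and $6$-valent vertices exist and are unique, and the assignments above define a fully faithful monoidal functor from $\eBS_d$ to graded $R$-bimodules.
\end{thm}

We therefore regard the objects of $\eS_d$ as bimodules. They are projective as right $R$-modules, since $R$ is free over each $R^{s_i}$.

Applying $c$ to all tensor factors gives a bijection $c\colon M(u)\to M(u+1)$ with $c(fxg)=c(f)c(x)c(g)$. Any two colors can be rotated into $I$, so the maps for the $4$- and $6$-valent vertices exist and are unique for all colors. Hence every colored diagram $D$ determines a bimodule map $M(D)$, and by~\eqref{eq:c}
\begin{equation}\label{eq:equiv}
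M(D+1)=c\circ M(D)\circ c^{-1}.
\end{equation}

To include oriented strands, we work with bimodules that have a homological grading as well as the internal one, placing $R$ and the $M(u)$ in homological degree zero. Let $t$ be a symbol of some bidegree, to be fixed in Section~\ref{sec:def}. For an arbitrary word $w$ with $|w|=n$, put
\[
M(w):=M(\overline w)\,t^n,\qquad f\cdot xt^n\cdot g:=\bigl(fx\,c^n(g)\bigr)t^n .
\]
There are associative and unital bimodule isomorphisms
\[
\mu\colon M(v)\otimes_RM(w)\to M(vw),\qquad xt^{n}\otimes yt^{n'}\mapsto \bigl(x\otimes c^{n}(y)\bigr)t^{n+n'}.
\]
For a diagram $D\colon\rB_v\to\rB_w$, define $M(D)\colon M(v)\to M(w)$ by $xt^n\mapsto M(\overline D)(x)\,t^n$.

\begin{lem}\label{lem:model}
The assignment $M$ respects composition and, via $\mu$, monoidal products. It satisfies all defining relations of $\BSext_d$.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq:shadow} and~\eqref{eq:equiv}. For a defining relation $\sum_ka_kD_k=0$, choose $m$ as in Lemma~\ref{lem:local}. By~\eqref{eq:equiv} and Theorem~\ref{thm:EK},
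\[
\sum_ka_kM(\overline{D_k})=c^m\circ\Bigl(\sum_ka_kM(\overline{D_k}-m)\Bigr)\circ c^{-m}=0.\qedhere
\]
\end{proof}

\begin{rem}
Up to conventions, $M$ is the bimodule functor of~\cite{MT,El} with the sum of all simple roots set to zero. We have built it from Theorem~\ref{thm:EK} so that no affine result is needed.
\end{rem}

\section{Rouquier complexes}\label{sec:rouquier}

Let $\kb(\eS_d)$ be the homotopy category of bounded complexes in $\eS_d$. It is monoidal and triangulated. It is also idempotent complete, as is the bounded homotopy category of any idempotent complete additive category~\cite[Theorem 2.8]{BS}. For $i\in I$, the Rouquier complexes are
\[
\rT_i:=\bigl(\underline{\rB_i}\to R\langle1\rangle\bigr),\qquad
\rT_i^{-1}:=\bigl(R\langle-1\rangle\to\underline{\rB_i}\bigr),
\]
with the dots as differentials and the underlined terms in homological degree zero.

\begin{thm}[Rouquier~\cite{Ro}]\label{thm:Rouquier}
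In $\kb(\eS_d)$, the complexes $\rT_i$ and $\rT_i^{-1}$ are mutually inverse, and the $\rT_i$ satisfy the braid relations up to isomorphism.
\end{thm}

\subsection{Conjugation}

The next lemma, which is presumably folklore, turns braid identities into statements about the $\rB_i$.

\begin{lem}\label{lem:cone}
Let $X\in\kb(\eS_d)$ be invertible and $i,j\in I$. If $X\rT_iX^{-1}\cong\rT_j$, then $X\rB_iX^{-1}\cong\rB_j$.
\end{lem}

\begin{proof}
Let $\iota_i\colon R\langle1\rangle[-1]\to\rT_i$ be the inclusion of the term in homological degree one. Its cone is isomorphic to $\rB_i$. It spans the space of degree zero morphisms $R\langle1\rangle[-1]\to\rT_i$, because the degree zero endomorphisms of $R$ are scalars. Conjugation by $X$ is a triangulated autoequivalence which, up to isomorphism, fixes $R\langle1\rangle[-1]$ and takes $\rT_i$ to $\rT_j$. It therefore takes $\iota_i$ to a non-zero scalar multiple of $\iota_j$, and the cone of $\iota_i$ to the cone of $\iota_j$.
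\end{proof}

\subsection{Cohomology}

For $X\in\kb(\eS_d)$, let $\sH(X)$ be the total cohomology of $X$, viewed as a bigraded $R$-bimodule. Maps of bigraded bimodules are always required to preserve the homological degree. Let $\eC\subset\kb(\eS_d)$ be the full subcategory of those $X$ for which $\sH(X)$ is projective as a right $R$-module.

A bounded complex of projective right modules with projective cohomology is homotopy equivalent to that cohomology. So, for $X,Y\in\eC$, the K\"unneth map
\begin{equation}\label{eq:kunneth}
\sH(X)\otimes_R\sH(Y)\to\sH(XY),\qquad [x]\otimes[y]\mapsto[x\otimes y],
\end{equation}
is an isomorphism of bimodules. It is natural, associative and unital. Thus $\eC$ is a monoidal subcategory containing $\eS_d$, and $\sH$ is a monoidal functor on $\eC$.

We also have $\rT_i^{\pm1}\in\eC$. Indeed, $\rB_i$ has the left $R$-basis $1\otimes1,\,1\otimes\alpha_i$. Hence the differential of $\rT_i$ is surjective, with kernel free on $e=\alpha_i\otimes1-1\otimes\alpha_i$, and the differential of $\rT_i^{-1}$ is injective, with cokernel free on the class $e$ of $1\otimes1$. In both cases $e$ commutes with $R^{s_i}$ and $e\alpha_i=-\alpha_ie$, so
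\begin{equation}\label{eq:HT}
\sH(\rT_i^{\pm1})=Re,\qquad ef=s_i(f)e\quad(f\in R).
\end{equation}

\begin{lem}\label{lem:bij}
Let $U,V$ be invertible objects of $\eC$ and let $N,N'\in\eS_d$. If $X\cong UNV$ and $Y\cong UN'V$, then $\sH\colon\Hom(X,Y)\to\Hom(\sH(X),\sH(Y))$ is bijective.
\end{lem}

\begin{proof}
For $X=N$ and $Y=N'$, both sides are the space of bimodule maps $N\to N'$, by Theorem~\ref{thm:EK}. Since $\sH$ is monoidal, it intertwines the autoequivalence $U\otimes-\otimes V$ of $\eC$ with the autoequivalence $\sH(U)\otimes_R-\otimes_R\sH(V)$ of bigraded bimodules. The general case follows.
\end{proof}

\section{Evaluation functors}\label{sec:eval}

Fix $r,s\in\bZ$. To define $\Ev_{r,s}$, put $\rT_\rho:=\rT_1^{-1}\cdots\rT_{d-1}^{-1}$ and $\rT_\rho^{-1}:=\rT_{d-1}\cdots\rT_1$. To define $\Ev'_{r,s}$, exchange $\rT_i$ and $\rT_i^{-1}$ in these two formulas. All arguments below apply to both choices, and we write $\Ev$ for either functor.

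\subsection{The definition}\label{sec:def}

Define objects of $\eC$ by
\[
\rE_i:=\rB_i\quad(i\in I),\qquad \rE_0:=\rT_\rho^{-1}\rB_1\rT_\rho,\qquad
\rE_{\rho^{\pm1}}:=\rT_\rho^{\pm1}\langle\pm r\rangle[\pm s].
\]
For a word $w$, let $\rE_w$ be the corresponding product. By Theorem~\ref{thm:Rouquier}, $\rE_\rho$ is invertible in $\eC$, with inverse $\rE_{\rho^{-1}}$.

\begin{lem}\label{lem:rotate}
We have $\rE_\rho\rE_i\rE_\rho^{-1}\cong\rE_{i+1}$ for all $i\in\hI$.
\end{lem}

\begin{proof}
The shifts cancel, so we may replace $\rE_\rho$ by $\rT_\rho$. For $i=0$, the claim holds by the definition of $\rE_0$. Lemma~\ref{lem:braid}, Theorem~\ref{thm:Rouquier} and Lemma~\ref{lem:cone} give $\rT_\rho\rB_i\rT_\rho^{-1}\cong\rB_{i+1}$ for $1\leq i\leq d-2$, and $\rT_\rho^2\rB_{d-1}\rT_\rho^{-2}\cong\rB_1$. The last isomorphism is equivalent to the case $i=d-1$.
\end{proof}

By~\eqref{eq:kunneth} and~\eqref{eq:HT}, $\sH(\rE_\rho)$ is free of rank one on a homogeneous element $e$ with $ef=c(f)e$. Give the symbol $t$ of Section~\ref{sec:bimodules} the bidegree of this element. Then $\sH(\rE_\rho)\cong M(\rho)$. Since $\sH$ is monoidal, it follows that $\sH(\rE_{\rho^{-1}})\cong M(\rho^{-1})$ and $\sH(\rE_0)\cong M(\rho^{-1}\,1\,\rho)=M(0)$.

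Fix three such isomorphisms, and take the identity $\sH(\rE_i)=M(i)$ for $i\in I$. Multiplying them by means of~\eqref{eq:kunneth} and $\mu$, we obtain an isomorphism $\theta_w\colon\sH(\rE_w)\to M(w)$ for every word $w$. Define
\[
h\colon\Hom(\rE_v,\rE_w)\to\Hom(M(v),M(w)),\qquad h(\varphi):=\theta_w\circ\sH(\varphi)\circ\theta_v^{-1}.
\]
These maps are linear and preserve degrees. They respect composition and, via $\mu$, monoidal products, because~\eqref{eq:kunneth} is natural and both~\eqref{eq:kunneth} and $\mu$ are associative.

\begin{prop}\label{prop:key}
If $(v,w)$ is local, then $h\colon\Hom(\rE_v,\rE_w)\to\Hom(M(v),M(w))$ is bijective.
\end{prop}

\begin{proof}
Let $n=|v|=|w|$, and let $m\in\{0,\dots,d-1\}$ occur in neither $\overline v$ nor $\overline w$. Then $\overline v-m$ and $\overline w-m$ are words in $I$. By Lemma~\ref{lem:rotate},
\[
\rE_v\cong\rE_{\overline v}\,\rE_\rho^{\,n}\cong\rE_\rho^{\,m}\,\rB_{\overline v-m}\,\rE_\rho^{\,n-m}
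\qquad\text{and likewise}\qquad
\rE_w\cong\rE_\rho^{\,m}\,\rB_{\overline w-m}\,\rE_\rho^{\,n-m}.
\]
Now apply Lemma~\ref{lem:bij}.
\end{proof}

By Lemma~\ref{lem:local} and Proposition~\ref{prop:key}, the following definition makes sense.

\begin{defn}\label{defn:Ev}
Put $\Ev(\rB_w):=\rE_w$. For a generator $g\colon\rB_v\to\rB_w$, let $\Ev(g)$ be the unique element of $\Hom(\rE_v,\rE_w)$ with $h(\Ev(g))=M(g)$. It is homogeneous of the same degree as $g$.
\end{defn}

\subsection{Proof of well-definedness}

\begin{thm}\label{thm:main}
For all $d\geq3$ and $r,s\in\bZ$, Definition~\ref{defn:Ev} determines monoidal functors
\[
\Ev_{r,s},\ \Ev'_{r,s}\colon\Sext_d\to\kb(\eS_d)
\]
which commute with $\langle1\rangle$, restrict to the natural embedding on $\eS_d$, and send
\[
\rB_0\mapsto\rT_\rho^{-1}\rB_1\rT_\rho,\qquad \rB_{\rho^{\pm1}}\mapsto\rT_\rho^{\pm1}\langle\pm r\rangle[\pm s].
\]
They categorify $\ev_a$ and $\ev'_a$, respectively, for $a=(-1)^sq^r$.
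\end{thm}

\begin{proof}
Extend $\Ev$ from generators to diagrams by composition and monoidal products. Since $h$ and $M$ respect both operations, $h(\Ev(D))=M(D)$ for every diagram $D$. If $\sum_ka_kD_k=0$ is a defining relation, then
\[
h\Bigl(\sum_ka_k\Ev(D_k)\Bigr)=\sum_ka_kM(D_k)=0
\]
by Lemma~\ref{lem:model}. The source and target of the relation form a local pair by Lemma~\ref{lem:local}, so $\sum_ka_k\Ev(D_k)=0$ by Proposition~\ref{prop:key}. Thus $\Ev$ is a degree-preserving monoidal functor on $\BSext_d$. It extends to $\Sext_d$ because $\kb(\eS_d)$ has a shift and is idempotent complete.

For words in $I$, the map $h$ is the identity, so $\Ev$ restricts to the natural embedding on $\eS_d$. Finally, $[\rT_i^{\pm1}]=b_i-q^{\pm1}=T_i^{\pm1}$ and $[1]$ acts as $-1$ on the Grothendieck ring. The induced ring homomorphism therefore agrees with $\ev_a$, resp.\ $\ev'_a$, on the generators $\rho^{\pm1}$ and $b_i$, for $i\in I$.
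\end{proof}

\subsection{Uniqueness}

The following result is not needed for Theorem~\ref{thm:main}. It shows that the choice of the $\theta_w$ is immaterial, and that the functors in~\cite{MMV} are isomorphic to the ones above.

\begin{prop}\label{prop:unique}
Let $F\colon\Sext_d\to\kb(\eS_d)$ be a monoidal functor which commutes with $\langle1\rangle$, restricts to the natural embedding on $\eS_d$, and satisfies $F(\rB_\rho)\cong\rE_\rho$. Then $F\cong\Ev$ as monoidal functors.
\end{prop}

\begin{proof}
It suffices to identify $F(\rB_u)$ with $\rE_u$, for each letter $u$, in such a way that $F$ and $\Ev$ agree on the generators. Take the identity for $u\in I$ and any isomorphism for $u=\rho$. Tensoring with $\rE_\rho$ is an equivalence, so there are unique choices for $u=\rho^{-1}$ and $u=0$ which make the two functors agree on the isomorphisms $\rB_\rho\rB_{\rho^{-1}}\to\one$ and $\chi_0\colon\rB_\rho\rB_0\to\rB_1\rB_\rho$. By (R2) and the zigzag identities, they then agree on all oriented cups and caps.

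For the dot, (R3) reads
\begin{equation}\label{eq:dot}
\id\otimes\,\epsilon_i=(\epsilon_{i+1}\otimes\id)\circ\chi_i .
\end{equation}
The case $i=0$ shows that $F(\epsilon_i)=\Ev(\epsilon_i)\neq0$ holds not only for $i\in I$ but also for $i=0$. By Lemma~\ref{lem:rotate}, $\rE_\rho\rE_i$ differs from $\rB_1$ by invertible factors. Its degree zero endomorphisms are therefore scalars, as the bimodule $\rB_1$ is generated by its one-dimensional lowest degree part. Hence $F(\chi_i)=\lambda_i\Ev(\chi_i)$ for some $\lambda_i\in\bC$, and~\eqref{eq:dot} forces $\lambda_i=1$. The other mixed crossings are obtained from the $\chi_i$ by inverting and by bending the oriented strand, so the functors agree on all oriented generators.

By (R3), they now agree on a colored generator $g$ whenever they agree on $g+1$. Since some $g+m$ has its colors in $I$, they agree on all generators.
\end{proof}

\end{document}
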